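\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\setlist[enumerate]{leftmargin=*,label=(\roman*)}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}

\title[Bounded bidiagonal factorisations]{Bounded bidiagonal factorisations of recurrence matrices of multiple orthogonal polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We remove the normality and positivity hypotheses from the bidiagonal factorisation of Hessenberg recurrence matrices. Every recurrence matrix with $r$ subdiagonals is a product of $r+1$ bidiagonal matrices, and we determine the possible positions of the upper factor. These factors may have to be unbounded even when the matrix is periodic. Our main result is that every bounded matrix of this shape is a product of $3r+3$ bounded bidiagonal matrices, with a bound depending only on $r$ and on the bound for the matrix. For $r\geq2$, this number is optimal when the outer factors have bidiagonal inverses, and $3r+2$ factors are needed without that restriction. For $r=1$ the optimal number is $4$. A linear number of factors also suffices for arbitrary bounded banded matrices. As a case study, we show that the optimal number for $(r+1)$-fold symmetric polynomials is exactly $3r+1$.
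\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and motivation}

This paper is about writing a semi-infinite Hessenberg matrix $H$, with $r$ subdiagonals and ones on the superdiagonal, as a product of bidiagonal matrices. The model is
\begin{equation}\label{model}
H=L_1\cdots L_r\,U,
\end{equation}
where
\begin{equation}\label{LU}
L_i=\begin{bmatrix}1\\ \alpha_i&1\\ &\alpha_{r+1+i}&1\\ &&\ddots&\ddots\end{bmatrix},
\qquad
U=\begin{bmatrix}\alpha_0&1\\ &\alpha_{r+1}&1\\ &&\ddots&\ddots\end{bmatrix}.
\end{equation}

Factorisations with positive entries were used by Aptekarev, Kaliaguine and Van Iseghem \cite{AKV} in the spectral analysis of difference operators, and they lead to a spectral Favard theorem for bounded banded matrices \cite{BFM23}. Their existence is a question of total positivity; see de Boor and Pinkus \cite{dBP} and Ma\~nas \cite{M26}.

Without positivity, Branquinho, D\'iaz, Foulqui\'e-Moreno, Lima and Ma\~nas \cite[Thms.~3.1 and 4.4]{Source} characterised the existence of \eqref{model} with all $\alpha_m\neq0$. Their condition is that $H$ be the recurrence matrix of a system of functionals $(v_1,\dots,v_r)$ for which all the systems $(v_{j+1},\dots,v_r,xv_1,\dots,xv_j)$, $0\le j\le r$, are normal on the step-line. Earlier, Barrios Rolan\'ia and Manrique \cite{BM} had obtained \eqref{model} when no type II polynomial vanishes at the origin. The links with Christoffel and Geronimus transformations are studied in \cite{BGM,BG}. The method of \cite{Source} was extended to mixed-type orthogonality in \cite{BFM26}, again assuming that certain determinants do not vanish.

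These results have two limitations. Their hypotheses fail for familiar sequences, such as symmetric orthogonal polynomials. Also, the entries $\alpha_m$ are quotients of determinants which are only known to be nonzero. Thus \eqref{model} need not be an identity between bounded operators when $H$ is bounded.

Our aim is to overcome both limitations. In Section~\ref{sec:min} we decide, for each position of $U$, when a factorisation with $r+1$ factors exists. One position requires no hypothesis. In Section~\ref{sec:bounded} we prove the main theorem: \emph{every} bounded $H$ can be written as
\begin{equation}\label{main}
H=X_1\cdots X_{r+1}\;L_1\cdots L_r\,U\;Y_{r+1}\cdots Y_1
\end{equation}
with bounded bidiagonal factors, where the $X_s$ and $Y_s$ have bounded bidiagonal inverses. In Section~\ref{sec:lower} we show that, for $r\geq2$, neither outer group can be shortened. If $N(r)$ is the least number of bounded bidiagonal factors, of any kind, that suffices for every bounded $H$, we obtain
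\[
N(1)=4\qquad\text{and}\qquad 3r+2\le N(r)\le 3r+3\quad\text{for }r\geq2.
\]
We do not decide between the last two values. Section~\ref{sec:banded} treats arbitrary banded matrices, which include those of mixed type. In Section~\ref{sec:case} we find the exact number of factors for $(r+1)$-fold symmetric polynomials.

Two results from linear algebra are close in spirit. Strang \cite{Strang} factored banded matrices \emph{with banded inverses} into a number of block diagonal matrices that depends only on the bandwidth; see also Panova \cite{Panova} for permutations. Ye \cite{Ye} showed that every $n\times n$ matrix is a product of $8n$ bidiagonal matrices. The pattern of the outer factors in \eqref{main} is that of the odd--even transposition sorting network \cite[\S5.3.4]{Knuth}.

\section{Background}

\subsection{Recurrence matrices}
Throughout, $\N=\{0,1,\dots\}$ and $[a,b]$ is an interval of integers. We put $d=r+1$, except in Section~\ref{sec:banded}. Entries are complex, and our constructions give real factors for real matrices. A matrix is \emph{bounded by $M$} if all its entries have modulus at most $M$. A banded matrix is bounded in this sense exactly when it is a bounded operator on $\ell^2$.

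A bidiagonal matrix may be upper or lower. We call it a \emph{layer} if its diagonal has no zeros and no two consecutive off-diagonal entries are nonzero. Layers are the bidiagonal matrices that have a bidiagonal inverse.

Let $\mathcal H_r$ be the set of matrices $H=(h_{n,m})_{n,m\in\N}$ with $h_{n,n+1}=1$ and $h_{n,m}=0$ for $m\notin[n-r,n+1]$. The relations $HP(x)=xP(x)$ and $P_0=1$ define monic polynomials $P_n(x)$. They are the type II multiple orthogonal polynomials on the step-line of a system of $r$ functionals if and only if $h_{n+r,n}\ne0$ for all $n$ (see \cite[\S2.1]{Source}). In that case we call $H$ a \emph{recurrence matrix}.

An \emph{extension} $\hat H$ of a recurrence matrix is obtained by adding columns $-r,\dots,-1$ so that every row $n$ is supported on $[n-r,n+1]$ and is nonzero at $n-r$. Its kernel $W$ is a $d$-dimensional space of sequences $(y_n)_{n\geq-r}$, in which any $d$ consecutive values can be prescribed freely. The sequence $(P_n(0))$, extended by zeros, belongs to $W$.

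\subsection{Casorati determinants}
Given sequences $y^{(1)},\dots,y^{(d)}$ and a set $J$ of $k\le d$ indices, put
\[
\pi_J=\det\big(y^{(j)}_n\big)_{n\in J,\;1\le j\le k},\qquad \tau_k(m)=\pi_{[m,m+k-1]},\qquad \tau_0(m)=1 .
\]
If $\tau_k(m)\neq0$, there is a unique row vector $R_k(m)$ that is supported on $[m,m+k]$, equals $1$ at $m+k$, and annihilates $y^{(1)},\dots,y^{(k)}$. By Cramer's rule,
\begin{equation}\label{cramer}
R_k(m)_i=\pm\,\pi_{[m,m+k]\setminus\{i\}}/\tau_k(m)\quad\text{for }i\in[m,m+k],
\end{equation}
and $R_{k-1}(m)\,y^{(k)}=\tau_k(m)/\tau_{k-1}(m)$. Hence, if $\tau_k(m)\tau_{k-1}(m)\tau_{k-1}(m+1)\ne0$, uniqueness gives
\begin{equation}\label{step}
R_k(m)=R_{k-1}(m+1)+\beta_k(m)R_{k-1}(m),\qquad
\beta_k(m)=-\frac{\tau_k(m+1)\,\tau_{k-1}(m)}{\tau_k(m)\,\tau_{k-1}(m+1)} .
\end{equation}
This is the classical factorisation of a difference operator by means of its solutions. Formulas of the same kind appear in \cite{BFM26}.

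\subsection{Minors and non-intersecting paths}
Let $B_1,\dots,B_N$ be bidiagonal matrices with unit diagonal, whose off-diagonal entries are zeros or independent variables. Put $\tilde y^{(j)}=B_1\cdots B_Ny^{(j)}$, and mark the determinants of the new sequences with a tilde.

Place a particle at each site of a set $I$. At step $s=1,\dots,N$, each particle either stays or moves from $i$ to $i\pm1$. The move is allowed if $(B_s)_{i,i\pm1}$ is a variable, and the particles must occupy distinct sites after each step. The possible final sets are called \emph{reachable} from $I$. We use the following form of the Lindstr\"om--Gessel--Viennot lemma.

\begin{lemma}\label{paths}
The polynomial $\tilde\pi_I$ is affine in each variable, and its coefficients are the numbers $\pi_J$ with $J$ reachable from $I$.
\end{lemma}
\begin{proof}
A minor of a bidiagonal matrix is the product of its diagonal entries. By the Cauchy--Binet formula, each motion from $I$ to $J$ therefore contributes $\pi_J$ times the product of the variables it uses. This monomial determines the motion.
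\end{proof}

\section{Bidiagonal factorisations with $r+1$ factors}\label{sec:min}

We first find an intrinsic condition for each position of $U$. For $j=0$, its sufficiency is due to Barrios Rolan\'ia and Manrique \cite{BM}.

\begin{theorem}\label{thm:min}
Let $H$ be a recurrence matrix and $0\le j\le r$. There are matrices \eqref{LU}, with all $\alpha_m\ne0$, such that
\begin{equation}\label{cyclic}
H=L_{j+1}\cdots L_r\,U\,L_1\cdots L_j
\end{equation}
if and only if the sequence $(P_n(0))_{n\in\N}$ has no $j+1$ consecutive zeros. In particular, every recurrence matrix is of the form $UL_1\cdots L_r$.
\end{theorem}

The proof rests on the following lemma, in which $m_k=-k$ for $0\le k\le j$ and $m_k=1-k$ for $j<k\le d$.

\begin{lemma}\label{flag}
Let $y^{(1)},\dots,y^{(d)}\in\ker\hat H$, with $y^{(j+1)}$ vanishing on $[-r,-1]$. If $\tau_k(m)\neq0$ for all $k\in[1,d]$ and $m\geq m_k$, then \eqref{cyclic} holds. The entries $\alpha$ are the nonzero numbers $\beta_k(m)$ with $k\in[1,d]$ and $m\geq m_{k-1}$.
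\end{lemma}
\begin{proof}
Let $K_k$ be the matrix whose row $n$ is $R_k(m_k+n)$, with the negative columns deleted. Then $K_0=I$ and, by uniqueness, $K_d=H$. Since $m_{j+1}=m_j$, \eqref{step} gives $K_{j+1}=UK_j$.

Let $k\neq j+1$, so that $m_k=m_{k-1}-1$. For $n\geq1$, \eqref{step} expresses row $n$ of $K_k$ as row $n$ of $K_{k-1}$ plus a multiple of its row $n-1$. Moreover, $K_k$ and $K_{k-1}$ have the same row $0$. For $k\le j$ this row is $(1,0,\dots)$. For $k>j+1$ it is the only row $(c,1,0,\dots)$ that annihilates $y^{(j+1)}$, because $y^{(j+1)}_0\neq0$. So $K_k$ is a unit lower bidiagonal matrix times $K_{k-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:min}]
Suppose that \eqref{cyclic} holds. Then $u=L_1\cdots L_jP(0)$ satisfies $Uu=0$ and $u_0=1$, so it has no zero entry. As $u_n$ is a combination of $P_{n-j}(0),\dots,P_n(0)$, the condition is necessary.

Conversely, take $y^{(j+1)}=(P_n(0))$ and regard the other $y^{(i)}\in W$ as unknowns. For $k>j$ and $m\geq1-k$, the sequence $y^{(j+1)}$ is not identically zero on $[m,m+k-1]$, by the hypothesis or because $P_0=1$. Since $k$ consecutive values can be prescribed freely in $W$, every $\tau_k(m)$ in Lemma~\ref{flag} is a nonzero polynomial in the unknowns. Countably many nonzero polynomials have a real point where none vanishes, so Lemma~\ref{flag} applies.

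Finally, a nonzero element of $W$ has no $r+1$ consecutive zeros.
\end{proof}

\section{Bounded bidiagonal factorisations}\label{sec:bounded}

We now come to the main theorem. It assumes nothing about the minors of $H$, and the lowest subdiagonal may vanish.

\begin{theorem}\label{thm:main}
For all $r\geq1$ and $M\geq1$ there is a constant $C$ with the following property. Every $H\in\mathcal H_r$ bounded by $M$ has a factorisation
\[
H=X_1\cdots X_{r+1}\;L_1\cdots L_r\,U\;Y_{r+1}\cdots Y_1,
\]
where $L_i$ and $U$ have the form \eqref{LU}, and $X_s$ and $Y_s$ are upper layers. All the factors, and the inverses of the layers, are bounded by $C$. If $H$ is a recurrence matrix, then all $\alpha_m\neq0$. If $r=1$, one can take $X_2=Y_2=I$.
\end{theorem}

For a recurrence matrix, the middle product thus satisfies the condition of \cite[Thm.~4.4]{Source}, even if $H$ does not.

We shall mix neighbouring values of the solutions until every Casorati determinant is as large as the size of the solutions allows. Two lemmas are needed. The first keeps many polynomials away from zero at once. We write $\|f\|$ for the largest modulus of a coefficient of $f$.

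\begin{lemma}\label{choice}
Let $0<\varepsilon\le1$, and consider a family of polynomials in countably many variables, affine in each variable. Suppose that each polynomial involves at most $N$ variables and each variable occurs in at most $N$ polynomials. Then the variables can be given values in $\{0,\varepsilon/N,2\varepsilon/N,\dots,\varepsilon\}$ so that $|f|\geq(\varepsilon/4N)^N\|f\|$ for every $f$ in the family.
\end{lemma}
\begin{proof}
Put $\eta=\varepsilon/4N$ and fix the variables one at a time. Let $t$ be the next variable, and let $f\neq0$ be a polynomial of the family, with the earlier values substituted. Some monomial in the other variables has a coefficient $a+bt$ with $\max(|a|,|b|)=\|f\|$.

At most one of the $N+1$ permitted values gives $|a+bt|<\eta\|f\|$. Indeed, two such values would force $|b|<\|f\|/2$ and then $|a|<3\|f\|/4$. So some value of $t$ multiplies each norm by at least $\eta$. Each polynomial undergoes at most $N$ substitutions.
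\end{proof}

The second lemma moves a layer across $\hat H$ without widening the band. The matrix units are denoted by $E_{i,j}$.

\begin{lemma}\label{push}
Let $\hat H$ be an extension bounded by $M$, and let $A\subset\N$ contain no two consecutive integers. Put $Y=I+\sum_{i\in A}t_iE_{i,i+1}$, with $|t_i|\le1/(2M)$. Then $\hat H=X\hat H'Y$, where $\hat H'$ is an extension of a recurrence matrix and is bounded by $3M$, and $X$ is an upper layer with $X$ and $X^{-1}$ bounded by $2$.
\end{lemma}
\begin{proof}
Let $F_n$ be the rows of $\hat HY^{-1}$, where $Y^{-1}=I-\sum t_iE_{i,i+1}$. They are bounded by $3M/2$, and $F_n$ starts in column $n-r$ with the same entry as row $n$ of $\hat H$.

For $i\in A$ put $\theta_i=1-t_ih_{i,i}$, so that $|\theta_i-1|\le1/2$. The rows $F_{i-1}$ and $F_i$ vanish beyond column $i+1$. In columns $i$ and $i+1$ they read $(1,-t_i)$ and $(h_{i,i},\theta_i)$, respectively. Every other row $F_n$ ends with a $1$ in column $n+1$. Define $\hat H'$ by replacing $F_{i-1}$ and $F_i$ with
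\[
\theta_iF_{i-1}+t_iF_i\qquad\text{and}\qquad\theta_i^{-1}F_i\qquad(i\in A).
\]
This matrix has the required shape and bound. The matrix $X$ has the block
$\left[\begin{smallmatrix}\theta_i^{-1}&-t_i\\0&\theta_i\end{smallmatrix}\right]$
in rows $i-1$ and $i$, and agrees with $I$ elsewhere. For $i=0$, row $-1$ is omitted and the block is $[\theta_0]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
It suffices to treat recurrence matrices. In general, replace the zeros on the lowest subdiagonal by $1/\nu$, and let $\nu\to\infty$ along a subsequence on which all factors converge entrywise. Below, $C$ denotes constants depending only on $r$ and $M$, and $a\asymp b$ means $b/C\le a\le Cb$.

\smallskip\noindent\emph{Step 1: volumes.}
Extend $H$ by $h_{n,n-r}=1$ for $n<r$, the other new entries being zero. Let $y^{(k)}\in W$ satisfy $y^{(k)}_n=\delta_{n,1-k}$ for $n\in[-r,0]$. For $m\geq-r$ define
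\[
\|y\|_m^2=\sum_{n=m}^{m+r}|y_n|^2,\qquad
\omega_k(m)^2=\sum_{J\subset[m,m+r],\ |J|=k}|\pi_J|^2,\qquad \omega_0(m)=1 .
\]
By the Cauchy--Binet formula, $\omega_k(m)$ is the volume spanned by $y^{(1)},\dots,y^{(k)}$ in the norm $\|\cdot\|_m$ on $W$. Hence $\omega_k(m)/\omega_{k-1}(m)$ is the distance from $y^{(k)}$ to the span of its predecessors. The recurrence is monic, so $\|y\|_{m+1}\le C\|y\|_m$ on $W$. Therefore
\begin{equation}\label{dist}
\frac{\omega_k(m+1)}{\omega_{k-1}(m+1)}\le C\,\frac{\omega_k(m)}{\omega_{k-1}(m)} .
\end{equation}
Likewise, each $y_n$ with $n\in[m,m+2d]$ is a combination of $y_m,\dots,y_{m+r}$ with bounded coefficients. Thus
\begin{equation}\label{far}
|\pi_J|\le C\omega_k(m)\qquad\text{for }J\subset[m,m+2d],\ |J|=k .
\end{equation}

\smallskip\noindent\emph{Step 2: mixing.}
With independent variables $t_{s,i}$, put
\[
Y_s=I+\sum_{i\in\N,\ i\equiv s\ (\mathrm{mod}\ 2)}t_{s,i}E_{i,i+1},\qquad \tilde y^{(k)}=Y_d\cdots Y_1y^{(k)} .
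\]
We claim that the polynomials $\tilde\tau_k(m)$ satisfy
\begin{equation}\label{norm}
\|\tilde\tau_k(m)\|\asymp\omega_k(m)\qquad\text{for }k\in[1,d],\ m\geq1-k .
\end{equation}
The upper bound follows from Lemma~\ref{paths} and \eqref{far}.

For the lower bound, let first $m\geq0$. We show that every $k$-subset of $[m,m+r]$ is reachable from $[m,m+k-1]$. Number the particles $1,\dots,k$ from the right. Particle $a$ must advance by $\lambda_a$, where $d-k\geq\lambda_1\geq\dots\geq\lambda_k\geq0$. The parity of the sites from which a move is allowed alternates with the step. So particle $1$ may first move at some step $\rho\in\{1,2\}$, and particle $a$ may move at the steps $\rho+a-1,\dots,\rho+a+\lambda_a-2$. All these steps are at most $d$. At every moment particle $a$ has made at least as many moves as particle $a+1$, so there are no collisions. This proves \eqref{norm} for $m\geq0$.

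Now let $1-k\le m<0$. The particles in $[m,-1]$ stay in place. By the case just treated, every $k$-subset of $[m,m+r]$ containing $[m,-1]$ is reachable. Take any $k$-subset $J$ of $[m,m+r]$, and expand $\pi_J$ by Laplace's rule along the columns $2,\dots,1-m$. Their entries are bounded, since $J\subset[-r,r]$. These columns form a permutation matrix in the rows $[m,-1]$, where the other columns vanish. So each complementary minor is zero or equals $\pm\pi_{J'}$ for a reachable $J'$. Hence $|\pi_J|\le C\|\tilde\tau_k(m)\|$, and \eqref{norm} follows.

\smallskip\noindent\emph{Step 3: the factorisation.}
The polynomial $\tilde\tau_k(m)$ involves only variables $t_{s,i}$ with $i\in[m,m+2d]$. By Lemma~\ref{choice} with $\varepsilon=1/(2\cdot3^dM)$, the variables can be fixed so that
\begin{equation}\label{good}
|\tilde\tau_k(m)|\asymp\omega_k(m)>0\qquad\text{for }k\in[1,d],\ m\geq1-k .
\end{equation}
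Applying Lemma~\ref{push} $d$ times gives $\hat H=X_1\cdots X_d\,\hat H'\,Y_d\cdots Y_1$. The sequences $\tilde y^{(k)}$ lie in $\ker\hat H'$, and $\tilde y^{(1)}$ vanishes on $[-r,-1]$. Lemma~\ref{flag} with $j=0$ gives $H'=L_1\cdots L_rU$ with nonzero entries $\tilde\beta_k(m)$. They are bounded by \eqref{step}, \eqref{dist} and \eqref{good}. The $Y_s$ act trivially on the negative indices, so deleting the negative columns gives \eqref{main}.

\smallskip\noindent\emph{Step 4: the case $r=1$.}
Let $y=y^{(1)}$ and $A=\{n\in\N:|y_{n+1}|>2M|y_n|\}$. Since $|y_{n+2}|\le2M\max(|y_n|,|y_{n+1}|)$, the set $A$ contains no two consecutive integers. For $n\in A$ choose $t_n=\pm1/(2M)$ so that $|y_n+t_ny_{n+1}|\geq|y_{n+1}|/(2M)$. The single layer of Lemma~\ref{push} then gives \eqref{good} for $k=1$. Also $\tilde\tau_2(m)\neq0$, so Lemma~\ref{flag} gives $H'=L_1U$ with $U$ bounded. The identity $\alpha_{2n-1}=h'_{n,n}-\alpha_{2n}$ shows that $L_1$ is bounded as well.
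\end{proof}

\section{Optimality of the number of factors}\label{sec:lower}

The additional factors in Theorem~\ref{thm:main} are needed even for periodic matrices.

\begin{theorem}\label{thm:lower}
For each $r\geq1$ there is a real periodic recurrence matrix $H\in\mathcal H_r$ with the following properties.
\begin{enumerate}
\item Every factorisation of $H$ into bounded bidiagonal matrices has at least $4$ factors if $r=1$, and at least $3r+2$ factors if $r\geq2$.
\item Let $r\geq2$ and $H=X_1\cdots X_a\,B_1\cdots B_{r+1}\,Y_b\cdots Y_1$, where all factors are bounded and bidiagonal, and the $X_s$ and $Y_s$ are layers. Then $a\geq r+1$ and $b\geq r+1$.
\end{enumerate}
\end{theorem}

We first pass to a bi-infinite factorisation. Let $T$ be a matrix indexed by $\Z$ with $T_{n+\ell,m+\ell}=T_{n,m}$, whose row $n$ is supported on $[n-r,n+1]$ and is nonzero at both ends. Let $W=\ker T$ and $W^*=\ker T^\top$, in the space of all sequences. Both have dimension $d$, and the shift $(Sy)_n=y_{n+\ell}$ acts on them. A bidiagonal matrix is \emph{full} if neither of its two diagonals contains a zero.

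\begin{lemma}\label{stationary}
Assume that the iterates under $S$ of each line in $W$, and of each line in $W^*$, converge. Suppose that the restriction of $T$ to $\N\times\N$ is a product of $N$ bounded bidiagonal matrices. Then $T$ is a product of $N$ bi-infinite bidiagonal matrices such that:
\begin{enumerate}
\item exactly $d$ factors are full, and layers of the given factorisation correspond to layers;
\item if $G$ is the product of the factors before the first full one, and $G'$ the product of those after the last full one, then $S$ has eigenvectors $y\in W$ and $z\in W^*$ for which $G'y$ and $G^\top z$ have no zero entry.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\Omega$ be the set of factorisations of $T$ into $N$ bidiagonal matrices with the same bound and the same types (upper or lower) as the given ones. In the position of a layer, we also require that no two consecutive off-diagonal entries be nonzero. Under entrywise convergence, $\Omega$ is compact and metrisable. It is nonempty, as it contains a limit of shifts of the given factorisation. By the Krylov--Bogolyubov theorem, it carries a probability measure invariant under the shift by $\ell$.

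By Poincar\'e's recurrence theorem, the following holds almost surely. If one of the two diagonals of a factor contains a zero, then it contains zeros arbitrarily far in both directions. After renumbering its rows, write a factor as $(By)_n=a_ny_n+b_ny_{n+1}$. There are three cases.
\begin{itemize}
\item $B$ is full. Then $B$ and $B^\top$ are surjective, and each kernel is spanned by a sequence without zeros.
\item Exactly one diagonal contains zeros. Up to a shift, $B$ is then block diagonal with finite invertible blocks. So $B$ and $B^\top$ are bijective.
\item Both diagonals contain zeros. If $m<n$ and $b_m=a_n=0$, the columns $m+1,\dots,n$ are supported on the rows $m+1,\dots,n-1$. So $\ker B$ is infinite-dimensional.
\end{itemize}
The third case cannot occur. The factors to the right of the last such factor would be surjective, making $W$ infinite-dimensional. Thus all factors are surjective, and the dimensions of their kernels add up to $d$. A factor in the position of a layer has zeros off its main diagonal, and hence none on it. This proves (i).

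Let $B$ be the last full factor. The line $\ker(BG')\subset W$ is a Borel function of the factorisation and commutes with the shift. Its distribution is therefore $S$-invariant, so the line is almost surely recurrent under $S$. A recurrent point with a convergent orbit is fixed. Hence the line is spanned by an eigenvector $y$, and $G'y$ spans $\ker B$. The same argument applies to $T^\top$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
\emph{Step 1: the matrix.}
Let $\Theta$ be the $d\times d$ Jordan block with eigenvalue $1$. Let $w$ and $\phi$ be right and left eigenvectors of $\Theta$, so that $\phi w=0$. We choose real row vectors $e_n$, $n\in\Z$, with $e_{n+\ell}=e_n\Theta$ for some $\ell$, such that:
\begin{itemize}
\item[(A)] any $d$ consecutive vectors $e_n$ are linearly independent;
\item[(B)] for each $c\in[-r,2r-1]\setminus\{-1,r\}$ there is an $n$ with $e_nw=\dots=e_{n+r-1}w=0$ and $e_{n+c}=\phi$.
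\end{itemize}
For $c\in[0,r-1]$, prescribe $e_n,\dots,e_{n+r-1}$ to be a basis of $w^\perp$ with $\phi$ in the required place. Other values of $c$ occur only if $r\geq2$. For them, prescribe $e_{n+c}=\phi$ and take a basis of $w^\perp$ any $r-1$ members of which are independent of $\phi$. The $r+1$ prescribed positions are then not consecutive.

Place these patterns in one period, separated cyclically by $d$ free positions. The prescribed vectors among any $d$ consecutive positions are independent. So a generic choice of the free vectors gives (A).

Let row $n$ of $T$ be the linear relation among $e_{n-r},\dots,e_{n+1}$ with last coefficient $1$. By (A), its first coefficient is nonzero. The matrix $T$ is $\ell$-periodic, and we let $H$ be its restriction to $\N\times\N$.

\smallskip\noindent\emph{Step 2: the kernels.}
The space $W$ consists of the sequences $(e_nu)_n$, and $S$ acts by $u\mapsto\Theta u$. So the iterates of every line converge to the only invariant line, which is spanned by $y=(e_nw)_n$.

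For a row vector $\psi$, let $\xi^{(n)}$ be the row supported on $[n-r,n]$ with $\sum_i\xi^{(n)}_ie_i=\psi$. Then $\xi^{(n+1)}-\xi^{(n)}$ is a multiple $z_n(\psi)$ of row $n$ of $T$. Summing over $n$ gives $z(\psi)\in W^*$. If $z(\psi)=0$, then $\xi^{(n)}$ is independent of $n$, so it vanishes and $\psi=0$. Hence $\psi\mapsto z(\psi)$ is an isomorphism onto $W^*$, and $Sz(\psi)=z(\psi\Theta^{-1})$. The iterates of every line in $W^*$ thus converge to the only invariant line, which is spanned by $z=z(\phi)$.

If $e_m=\phi$, then $\xi^{(m)}=\dots=\xi^{(m+r)}$ for $\psi=\phi$. So, for each $c$ in (B), there are $n$ and $m$ with
\begin{equation}\label{zeros}
m-n=c,\qquad y=0\text{ on }[n,n+r-1],\qquad z=0\text{ on }[m,m+r-1].
\end{equation}

Apply Lemma~\ref{stationary} to a bounded factorisation of $H$ with $N$ factors. A product of $k$ bidiagonal matrices is supported on $k+1$ consecutive diagonals. Since $G'y$ and $G^\top z$ have no zeros, \eqref{zeros} shows that $G$ and $G'$ each contain at least $r$ factors. Hence $N\geq3r+1$, which proves the theorem for $r=1$.

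\smallskip\noindent\emph{Step 3: the extreme diagonals.}
Let $r\geq2$. We show that it is impossible to have $T=GT'G'$, where $T'$ is the product of the $d$ full factors and each of $G$ and $G'$ is supported on $r+1$ consecutive diagonals. We speak of the top and bottom diagonals of these two bands.

Call diagonal $k$ the set of positions $(i,i+k)$. The product is supported on the diagonals $\sigma-3r-1,\dots,\sigma$ for some $\sigma$, and comparison with $T$ gives $1\le\sigma\le2r+1$. An entry on diagonal $\sigma$ is a product of three entries from top diagonals, and similarly at the bottom. The extreme diagonals of $T'$ contain no zeros.

Take $n$ and $m$ as in \eqref{zeros}. Consider the rows of $G'$ supported on $[n,n+r]$ and on $[n-1,n+r-1]$. As $G'y$ has no zeros, the top diagonal of $G'$ is nonzero in column $n+r$, and its bottom diagonal is nonzero in column $n-1$. In the same way, the top diagonal of $G$ is nonzero in row $m-1$, and its bottom diagonal is nonzero in row $m+r$.

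If $\sigma\notin\{1,r+2\}$, choose $c=r+1-\sigma$, which is allowed in (B). Then $T_{m-1,n+r}$ is a nonzero entry on diagonal $\sigma>1$, a contradiction. If $\sigma\in\{1,r+2\}$, choose $c=2r-\sigma$, which is allowed because $r\geq2$. Then $T_{m+r,n-1}$ is a nonzero entry on diagonal $\sigma-3r-1<-r$, again a contradiction.

\smallskip\noindent\emph{Step 4: conclusion.}
If $N=3r+1$, then $G$ and $G'$ contain exactly $r$ factors each and the full factors are adjacent. Step 3 excludes this, proving (i).

In (ii), layers are not full, so the full factors are those in the positions of $B_1,\dots,B_{r+1}$. Suppose that $b\le r$. Then $G'$ and $G'^{-1}$ are each supported on $r+1$ consecutive diagonals, so $GT'=TG'^{-1}$ is supported on $2r+2$ consecutive diagonals. Multiplication by $T'$ widens the band of $G$ by exactly $r+1$. So $G$ is supported on $r+1$ consecutive diagonals, contrary to Step 3. The case $a\le r$ is symmetric.
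\end{proof}

\section{Bounded factorisations of arbitrary banded matrices}\label{sec:banded}

The estimate \eqref{dist} used the ones on the superdiagonal. Mixing inside blocks removes this requirement, at the cost of more factors. We do not claim that the constant $9$ below is optimal.

\begin{theorem}\label{thm:banded}
Let $T$ be a semi-infinite matrix with $p$ subdiagonals and $q$ superdiagonals, bounded by $1$, and let $d=p+q\geq1$. Then $T$ is a product of at most $9d$ bidiagonal matrices, all bounded by a constant depending only on $d$.
\end{theorem}

Constants now depend only on $d$. Call an $n\times n$ matrix a \emph{mixer} if it is a product of $n-1$ unit lower bidiagonal matrices followed by $n-1$ unit upper ones. If all the off-diagonal entries of these factors are variables, any set is reachable from any other set of the same size. Indeed, the particles can first move to the left end and then move to their targets.

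\begin{lemma}\label{block}
A bounded invertible $n\times n$ matrix $A$, with $n\le d$, is a product of $6n-5$ bounded bidiagonal matrices, whose types follow a fixed pattern.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{paths} to rows and to columns, and then Lemma~\ref{choice}. We obtain mixers $Q'$ and $Q''$ with bounded factors such that, for each $k$, all $k\times k$ minors of $Q'A^{-1}Q''$ are nonzero and comparable in modulus. By Jacobi's identity for complementary minors, the same holds for its inverse $Z$.

Neville elimination \cite{GP} writes a matrix with nonzero minors as a product of $n-1$ unit lower bidiagonal matrices, a diagonal matrix, and $n-1$ unit upper bidiagonal matrices. Each nonzero off-diagonal entry of the factors has the form $\Delta_k\Delta_{k-1}/(\Delta'_k\Delta'_{k-1})$, where the subscripts are the orders of these minors of the matrix. For $Z$ these entries are bounded. The diagonal factor is then bounded, because $Z$ is. Finally, $A=Q''ZQ'$.
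\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:banded}]
By an entrywise limit, we may assume that the extreme diagonals of $T$ contain no zeros. Put $D_s=[sd,sd+d-1]$. Row $p+m$ of $T$ is supported on $[m,m+d]$, and the first $p$ rows are independent and supported on $D_0$. Choose a basis $y^{(1)},\dots,y^{(d)}$ of the sequences annihilated by the rows $p,p+1,\dots$, such that $y^{(1)},\dots,y^{(q)}$ span $\ker T$.

\smallskip\noindent\emph{Step 1: mixing.}
Let $V_s$ be the $d\times k$ matrix of the values of $y^{(1)},\dots,y^{(k)}$ on $D_s$. It has rank $k$. Define $g_{s,k}(i)\geq0$ by
\[
\det\big(V_s^*V_s+xV_{s+1}^*V_{s+1}\big)=\sum_{i=0}^kg_{s,k}(i)^2x^i .
\]
This polynomial has $k$ negative zeros. By Newton's inequalities, $g_{s,k}(i)$ is positive and unimodal in $i$. By the Cauchy--Binet formula, $g_{s,k}(i)^2$ is the sum of $|\pi_J|^2$ over the $k$-sets $J\subset D_s\cup D_{s+1}$ with $|J\cap D_{s+1}|=i$.

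Let $Q$ be block diagonal with a mixer on each $D_s$, and put $\tilde y^{(j)}=Qy^{(j)}$. By Lemmas~\ref{paths} and~\ref{choice}, the mixers can be chosen with bounded factors so that
\[
|\tilde\pi_J|\asymp g_{s,k}(i)
\]
for all $s,k,i$ and all such $J$. Let $R_k(m)$ and $\beta_k(m)$ now refer to the sequences $\tilde y^{(j)}$. By \eqref{cramer}, two entries of $R_k(m)$ whose indices lie in $[m,m+k]$ and in the same block have comparable moduli.

\smallskip\noindent\emph{Step 2: the central factors.}
Use the maximum norm for rows, and consider the entry $i$ of \eqref{step}. If $i=m$ or $i=m+k$, only one term on the right is nonzero. Otherwise, $i$ lies in the block of $m$ or in the block of $m+k$. In these two cases, respectively,
\[
|\beta_k(m)R_{k-1}(m)_i|\asymp|\beta_k(m)R_{k-1}(m)_m|=|R_k(m)_m|
\qquad\text{or}\qquad |R_{k-1}(m+1)_i|\asymp1 .
\]
So one term on the right of \eqref{step}, and therefore also the other, is at most $C\|R_k(m)\|$ in modulus. Thus the normalised row $\bar R_k(m)=R_k(m)/\|R_k(m)\|$ is a combination of $\bar R_{k-1}(m)$ and $\bar R_{k-1}(m+1)$ with bounded coefficients.

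For $k\le q$, let $K_k$ have the rows $\bar R_k(0),\bar R_k(1),\dots$. For $k>q$, precede these rows by $\bar R_q(0),\dots,\bar R_{k-1}(0)$. Then $K_0=I$, and $K_k$ is a bounded bidiagonal matrix times $K_{k-1}$. This matrix is upper for $k\le q$ and lower for $k>q$.

\smallskip\noindent\emph{Step 3: the left factor.}
The rows $\bar R_q(0),\dots,\bar R_{d-1}(0)$ form a basis of the rows supported on $D_0$ that annihilate $\tilde y^{(1)},\dots,\tilde y^{(q)}$. The rows $\bar R_d(m)$, $m\in D_s$, form a basis of the rows supported on $D_s\cup D_{s+1}$ that annihilate all the $\tilde y^{(j)}$. Hence $TQ^{-1}=AK_d$, where $A$ is block diagonal with one $p\times p$ block followed by $d\times d$ blocks. The blocks are invertible, since the rows of $T$ are independent.

We check that $A$ is bounded, using that $TQ^{-1}$ is. For $k<d$, the last entry of $\bar R_k(0)$ has modulus $\asymp1$. So back substitution bounds the first block.

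For a later block, let $g_{s,d}$ be largest at $i^*$. The first entry of $R_d(sd+i)$ has modulus $\asymp g_{s,d}(i+1)/g_{s,d}(i)$, and its last entry is $1$. So the first entry of $\bar R_d(sd+i)$ has modulus $\asymp1$ if $i<i^*$, and its last entry has modulus $\asymp1$ if $i\geq i^*$. In a bounded combination of these $d$ rows, the coefficients with $i<i^*$ are therefore bounded successively from the leftmost columns. The others are bounded successively from the rightmost columns.

Apply Lemma~\ref{block} to each block of $A$, inserting identity factors in the smaller block. Then $T=AK_dQ$ has $(6d-5)+d+(2d-2)\le9d$ factors.
\end{proof}

\section{Case study: $(r+1)$-fold symmetric polynomials}\label{sec:case}

Let $d=r+1$ again. The $(r+1)$-fold symmetric $r$-orthogonal polynomials satisfy
\[
P_{n+r+1}(x)=xP_{n+r}(x)-\gamma_nP_n(x),\qquad\gamma_n\neq0,
\]
with $P_n(x)=x^n$ for $n\le r$. It was observed in \cite[Rem.~4.5]{Source} that their recurrence matrix has no factorisation \eqref{model}. For this class we can determine the exact number of bounded factors.

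\begin{theorem}
Let $H$ be the recurrence matrix of these polynomials.
\begin{enumerate}
\item A factorisation \eqref{cyclic} with all $\alpha_m\neq0$ exists if and only if $j=r$.
\item If $(\gamma_n)$ is bounded, then $H$ is a product of $3r+1$ bounded bidiagonal matrices.
\item If $\gamma_{n+r+1}=\gamma_n$ for all $n$ and $|\gamma_0|,\dots,|\gamma_r|$ are distinct, then $H$ is not a product of fewer bounded bidiagonal matrices.
\end{enumerate}
\end{theorem}
\begin{proof}
Part (i) follows from Theorem~\ref{thm:min}, since $P_n(0)\ne0$ exactly when $d$ divides $n$.

For (ii), take $\hat H$, $y^{(k)}$ and $\omega_k(m)$ from Step 1 of the proof of Theorem~\ref{thm:main}, and put $D_s=[sd-r,sd]$. The rows $sd,\dots,sd+r$ of $\hat H$ consist of an invertible diagonal block $\Gamma_s$ on $D_s$ and an identity block on $D_{s+1}$. Let $Q_0=I$. For $s\geq1$, let $Q_s$ be a copy, with new variables, of the $d\times d$ matrix
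\[
Q=\prod_{i=1}^r\Big(I+\sum_{u=i}^rt_{i,u}E_{u,u+1}\Big),
\qquad\text{for which}\qquad
Q^{-1}=\prod_{a=1}^r\Big(I-\sum_{u=a}^rt_{u-a+1,u}E_{u,u+1}\Big).
\]
Both products are ordered from left to right. To obtain the second, write each factor of $Q$ as the product of the matrices $I+t_{i,u}E_{u,u+1}$ in decreasing order of $u$. Then invert and regroup, using that these matrices commute when their indices $u$ differ by at least $2$.

The matrix
\[
\hat H'=(Q_1\oplus Q_2\oplus\cdots)\,\hat H\,(Q_0\oplus Q_1\oplus\cdots)^{-1}
\]
has the blocks $Q_{s+1}\Gamma_sQ_s^{-1}$, which are upper triangular, and $I$. So it is an extension of a recurrence matrix.

The sequence $y^{(k)}$ is supported on the $k$-th site from the right in each block. Hence only one $k$-subset $J$ of $[m,m+r]$ has $\pi_J\neq0$, and $|\pi_J|=\omega_k(m)$. This set is reachable from $[m,m+k-1]$ when $m\geq1-k$. If the interval lies in one block, move all its particles together to the right end of that block. If it meets two blocks, move its particles in the second block together by $d-k$ sites. In both cases the particles start moving at the first step, so the moves are allowed, and none is needed in $D_0$.

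Thus \eqref{norm} holds. As before, Lemmas~\ref{choice} and~\ref{flag} give $H'=L_1\cdots L_rU$ with bounded factors. The two outer matrices contribute $r$ bounded factors each.

For (iii), extend $H$ periodically to $\Z$ and take $\ell=d$ in Lemma~\ref{stationary}. The shift has the eigenvalues $-\gamma_i$ on $W$ and $-1/\gamma_i$ on $W^*$. Their moduli are distinct, so the iterates of every line converge. Each eigenvector is supported on one residue class modulo $d$, and so has $r$ consecutive zeros. Therefore $G$ and $G'$ each contain at least $r$ factors, in addition to the $r+1$ full ones.
\end{proof}

For $r=1$ the four factors can be written down explicitly. One has $H=XL_1UY$ with
\[
X=\bigoplus\begin{bmatrix}1&-1\\0&1\end{bmatrix},\qquad
Y=[1]\oplus\bigoplus\begin{bmatrix}1&1\\0&1\end{bmatrix},\qquad
(\alpha_{4n},\dots,\alpha_{4n+3})=(\gamma_{2n},1,-1,-\gamma_{2n+1}).
\]
Three bounded factors do not suffice when $\gamma_n$ alternates between two distinct positive values. In that case the polynomials are orthogonal with respect to a positive measure with compact support.

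\end{document}
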